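\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[proposition]{Definition}
\newcommand{\W}{\mathsf{W}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\title{\bf Polynomial mixing of the pivot algorithm from a typical self-avoiding walk in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pivot algorithm, the standard Markov chain on self-avoiding walks of length $n$ in $\mathbb Z^d$. We show that for $d\ge 50$ it mixes in polynomial time from all but a polynomially small fraction of starting walks. We also show that in every dimension $d\geq2$ it mixes from any starting walk in time $\exp(O(\sqrt n))$. To our knowledge these are the first upper bounds for this chain that are better than exponential. The proofs adapt the canonical paths used by Caraceni for edge rotations on planar maps, in which a shrinking object and a growing one are stored side by side in a single state.
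\end{abstract}

\section{Introduction}

The subject of this paper is the rate of convergence of a Markov chain on the set $\W_n$ of $n$-step self-avoiding walks in $\mathbb Z^d$.

One step of the \emph{pivot algorithm} selects a random point of the walk and a random symmetry of the lattice, applies the symmetry to the part of the walk beyond that point, and keeps the result if it is self-avoiding. The chain goes back to Lal \cite{Lal}. Madras and Sokal \cite{MSo} proved that it is irreducible and found it to be remarkably efficient. With the implementations of Kennedy \cite{Ken} and Clisby \cite{Cli}, it has been run on walks with hundreds of millions of steps.

Rigorous analysis has lagged far behind. The relaxation time is conjectured to be a small power of $n$ (see \cite{MSo,Sok}), and the analysis of the chain is recorded as an open problem in \cite{LP}. We know of no earlier subexponential upper bound, in any dimension. Polynomial bounds do exist for a different dynamic: Randall and Sinclair \cite{RS} obtained them for a chain that adds and deletes steps at the end of the walk, unconditionally when $d\ge5$. The pivot chain has no such moves, since every step keeps its place along the walk, and a walk may be wound around the very point that one would like to modify.

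A similar difficulty appears for planar maps of fixed size. Building on \cite{CS}, Caraceni \cite{Car} dealt with it by means of canonical paths whose states consist of a \emph{right part}, a \emph{left part} and a separating face. The right part is what remains of the initial map, the left part is a growing piece of another map, and faces cross the separator one at a time. The congestion is then governed by a product of two partition functions. We shall carry this idea over to walks.

Let $P$ be the transition matrix of the pivot chain and $\pi$ the uniform measure on $\W_n$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge50$ and $\kappa>0$. There is a constant $C=C(d,\kappa)$ such that, for every $n\ge2$, all but a fraction $n^{-\kappa}$ of the walks $x\in\W_n$ satisfy
$$\|P^t(x,\cdot)-\pi\|_{\rm TV}\le n^{-\kappa}\qquad\text{for all }t\ge n^C.$$
\end{theorem}

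The same paths give a bound with no restriction on the dimension or on the starting walk.

\begin{theorem}\label{all}
For every $d\ge2$ there is a constant $C=C(d)$ such that the spectral gap of the pivot chain on $\W_n$ is at least $e^{-C\sqrt n}$ and its mixing time is at most $e^{C\sqrt n}$.
\end{theorem}

We do not prove the full conjecture: a polynomial bound from the \emph{worst} starting walk remains open, and so does any polynomial bound for $d<50$. We have not tried to optimise the number $50$.

In our paths the right part is a suffix of the initial walk, the left part is a prefix of the final one, and the separator is a single step. To keep the two parts apart we push them into opposite half-spaces. This can always be done by the reflections of Hammersley and Welsh \cite{HW}, which also underlie the irreducibility proof in \cite{MSo}. Reflections lose information, however, and this loss accounts for the factor $e^{C\sqrt n}$. The main work behind Theorem~\ref{main} is to push a typical walk into a half-space while losing only $O(\log n)$ bits.

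Section~\ref{sec:chain} defines the chain and recalls known results on walks. Section~\ref{sec:exp} introduces the operation of exposing a walk, and Section~\ref{sec:high} performs it cheaply in high dimension. The canonical paths are built in Section~\ref{sec:paths}, and both theorems are proved in Section~\ref{sec:final}.

\section{Self-avoiding walks and the pivot Markov chain}\label{sec:chain}

A \emph{walk} is a word $\omega=s_1\cdots s_m$ in the letters $\pm e_1,\dots,\pm e_d$, and its position at time $t$ is $\omega(t)=s_1+\dots+s_t$. It is \emph{self-avoiding} if $\omega(0),\dots,\omega(m)$ are distinct. We write $\W_m$ for the set of such walks and $c_m=|\W_m|$. Concatenation is written as a product of words. The \emph{reversal} $\omega^{\rev}=s_m\cdots s_1$ is self-avoiding if and only if $\omega$ is. A pair of times $(a,b)$ \emph{straddles} $t$ if $a<t<b$.

Let $\G$ be the group of the $2^dd!$ signed permutations of the coordinates. The \emph{pivot} at time $t$ by $\gamma\in\G$ replaces $s_j$ with $\gamma s_j$ for all $j>t$. The pivot chain on $\W_n$ chooses $(t,\gamma)\in\{0,\dots,n-1\}\times\G$ uniformly, and performs the pivot if the result is self-avoiding. Its matrix $P$ is symmetric, and $P(z,z)\ge1/|\G|$. Its Dirichlet form satisfies
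\begin{equation}\label{dir}
\D(f):=\frac12\sum_{z,z'}\pi(z)P(z,z')(f(z)-f(z'))^2\ \ge\ \frac1{n|\G|c_n}\sum_{\{z,z'\}}(f(z)-f(z'))^2,
\end{equation}
where the last sum is over pairs of walks in $\W_n$ that differ by a pivot.

The letter $C$ denotes constants which depend only on $d$, and on $\kappa$ when it is present. Let $\mu=\lim c_m^{1/m}$, so that $c_m\ge\mu^m$. We shall use two classical theorems; both are also discussed in \cite{MSl}.

\begin{theorem*}[Hammersley, Welsh \cite{HW}]
For $d\ge2$ we have $c_m\le e^{C\sqrt m}\mu^m$.
\end{theorem*}

\begin{theorem*}[Hara, Slade \cite{HS}]
Let $d\ge5$.
\begin{itemize}
\item[(a)] There is a constant $A\geq1$ such that $c_m\le A\mu^m$ for all $m$.
\item[(b)] If $c_m(x)$ counts the walks in $\W_m$ that end at $x$, then $\sup_x\sum_m m^ac_m(x)\mu^{-m}<\infty$ for every $0\le a<(d-2)/2$.
\item[(c)] For uniform $\omega\in\W_m$ we have $\EE|\omega(m)|^2\le Cm$, and $(m^{-1/2}\omega(mt))_{t\in[0,1]}$, linearly interpolated, converges in law to a nonzero multiple of standard Brownian motion.
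\end{itemize}
\end{theorem*}

\section{Exposing the origin of a walk}\label{sec:exp}

Fix two disjoint sets of coordinates $K_1,K_2$. For Theorem~\ref{all} they are $\{1\},\{2\}$, and for Theorem~\ref{main} they are $\{1,3\},\{2,4\}$. For $i\in\{1,2\}$, the \emph{$i$-shadow} of $\omega$ is the sequence $\omega(0),\dots,\omega(m)$ with the coordinates in $K_{3-i}$ erased. A walk is determined by its two shadows.

An \emph{$i$-flip} is a pivot by a reflection that negates one coordinate in $K_i$. Flips are commuting involutions, and an $i$-flip does not affect the $(3-i)$-shadow.

\begin{df}
An $i$-flip is \emph{safe} if, whenever the $i$-shadow takes equal values at two times after the flip, it already did so before. A sequence of $i$-flips is safe for $\omega$ if each flip is safe when they are performed in order, starting from $\omega$. The $i$-shadows met along the way, including the first and the last, are its \emph{stages}.
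\end{df}

To check that a flip at time $t$ is safe it is enough to consider the pairs that straddle $t$. The point of the definition is that the two kinds of flips cannot obstruct each other.

\begin{lemma}\label{commute}
Let $\omega\in\W_m$ and, for $i=1,2$, let $F_i$ be a sequence of $i$-flips that is safe for $\omega$. Performing any initial segment of $F_1$ and any initial segment of $F_2$ yields a self-avoiding walk.
\end{lemma}

\begin{proof}
If the resulting walk is at the same point at times $a$ and $b$, then so are both its shadows. By safety the same holds for both shadows of $\omega$. Hence $\omega(a)=\omega(b)$ and $a=b$.
\end{proof}

If $\omega=u\omega'$, where $u$ is a single step, a flip of $\omega$ at time $t$ induces a flip of $\omega'$ at time $\max(t-1,0)$. Safe sequences for $\omega$ induce safe sequences for $\omega'$.

\begin{df}
An \emph{$i$-exposure} of $\omega$ is a safe sequence of $i$-flips after which the $i$-th coordinate $h$ of the walk satisfies $0\le h(1)\le h(t)$ for $1\le t\le m$.

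A \emph{scheme of multiplicity $M$} assigns, to some of the walks $\omega\in\W_m$ with $m\le n$, a $1$-exposure with at most $5n$ flips. This exposure must depend only on the $1$-shadow of $\omega$, and any given sequence must occur as a stage for at most $M$ different initial $1$-shadows.
\end{df}

Exchanging the roles of $K_1$ and $K_2$ turns a scheme into a rule for $2$-exposures. We call $\omega$ \emph{admissible} if both rules apply to it, and write $E(\omega)$ for the self-avoiding walk obtained by performing both exposures. The empty walk is admissible.

Our first scheme is a version of the Hammersley--Welsh unfolding. Let $h$ be the first coordinate of $\omega$. To \emph{reflect the head at time $t$} is to flip $h$ at time $t$ and then at time $0$. If $h(t)$ is the minimum of $h$, both flips are safe: after the first one, a pair straddling $t$ can have equal heights only if both points lie on the mirror, where nothing has moved.

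The \emph{unfolding} of $\omega$ proceeds as follows. Let $t$ be the first time at which $h$ attains its minimum over $[1,m]$. As long as $t>1$, reflect the head at time $t$ and recompute $t$; here $h(0)\ge h(1)-1\ge h(t)$, so the flips are safe. When $t=1$, reflect the head at time $1$ if $h(1)<0$, and stop. This is a $1$-exposure.

The successive values of $t$ are $t_1>\dots>t_K>t_{K+1}=1$, and we call $t_1,\dots,t_K$ the \emph{folds}. In terms of the original $h$, the time $t_2$ is the first maximum over $[1,t_1]$, the time $t_3$ is the first minimum over $[1,t_2]$, and so on. Each piece $\omega[t_{j+1},t_j]$ is therefore a \emph{bridge}, by which we mean that its height is minimal at one end and maximal at the other. Since we used first times, the spans $w_j=|h(t_j)-h(t_{j+1})|$ satisfy $w_1>\dots>w_K\ge1$.

\begin{lemma}\label{unfold}
Unfolding is a scheme of multiplicity at most $4e^{2\sqrt n}$, and every walk is admissible for it.
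\end{lemma}

\begin{proof}
After $j$ reflections, $t_j$ is the first positive time at which the height exceeds its minimum over $[1,m]$ by $w_j$. The reflections can thus be undone one by one once $\{w_1,\dots,w_j\}$ is known. This is a set of positive integers with sum at most $n$. With $\vartheta=n^{-1/2}$, the number of such sets is at most $e^{\vartheta n}\prod_{k\ge1}(1+e^{-\vartheta k})\le e^{2\sqrt n}$. Two more bits record whether a reflection is only half performed, and whether it is the one at time $1$.
\end{proof}

\section{Exposing a typical walk in high dimension}\label{sec:high}

In this section $d\ge50$, $K_1=\{1,3\}$, $K_2=\{2,4\}$, and $n$ is large. Our aim is the following.

\begin{proposition}\label{scheme}
For every $\kappa>0$ there is a scheme of multiplicity at most $n^C$ which, for each $m\le n$, applies to all but a fraction $n^{-\kappa}$ of $\W_m$.
\end{proposition}

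Unfolding is wasteful because the folds cannot be seen in the unfolded walk. We shall instead flip $h$ at times that are determined by the \emph{other} coordinates, and so remain visible. Unfolding will be needed only for the first $(\log n)^{O(1)}$ steps.

Write $h$ and $g$ for the first and third coordinates of a walk, and $Y$ for the vector of coordinates $5,\dots,d$. The $1$-shadow is $(h,g,Y)$. A \emph{loop} is a pair $a<b$ with $Y(a)=Y(b)$, and its length is $b-a$. It is \emph{closed} if moreover $g(a)=g(b)$.

\subsection{Three estimates}

Give an $m$-step walk the \emph{weight} $\mu^{-m}$, and let $\omega$ be uniform in $\W_m$. Take intervals $I_1,\dots,I_k\subset[0,m]$ with disjoint interiors and sets $\mathcal B_j\subset\W_{|I_j|}$. Cutting the walk at the endpoints of the intervals and using $\mu^m\le c_m\le A\mu^m$ gives
\begin{equation}\label{dom}
\PP(\omega[I_j]\in\mathcal B_j\text{ for all }j)\le A^{k+1}\prod_j|\mathcal B_j|\mu^{-|I_j|}\le A^{2k+1}\prod_j\frac{|\mathcal B_j|}{c_{|I_j|}}.
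\end{equation}
We record one consequence.
\begin{itemize}
\item[($*$)] Suppose a property fails for at most a fraction $1/(eA^2)$ of $\W_\ell$. Then, except with probability $Ame^{-k}$, every interval of length $k\ell$ in $[0,m]$ contains an interval $I$ of length $\ell$ such that $\omega[I]$ has the property.
\end{itemize}

Let $q_j(z)$ be the total weight of the walks in $\W_j$ with $Y(j)=z$. It is invariant under signed permutations of $z$, and $\sum_zq_j(z)\le A$. Apply part (b) of the Hara--Slade theorem with $a=23$, and sum over the at most $(2j+1)^4$ values of the first four coordinates. We obtain
\begin{equation}\label{heat}
q_j(z)\le C(1+j)^{-19},\qquad \sum_zq_j(z)q_k(z)\le C(1+\max(j,k))^{-19}.
\end{equation}

A time is \emph{free} if no loop straddles it. A walk in $\W_\ell$ is \emph{clean} if $\max h-\min h\ge\ell^{0.45}$ and $g$ takes at least $\ell^{0.1}$ different values at free times in $[\ell/4,3\ell/4]$. An interval $I$ is clean if $\omega[I]$, regarded as a walk of its own, is clean.

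\begin{lemma}\label{clean}
The fraction of clean walks in $\W_\ell$ tends to $1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Call a time \emph{$r$-free} if no loop of length at most $r$ straddles it. Let $N=r^4$, and let $\mathcal B$ be the set of walks in $\W_N$ with no $r$-free time in $[r,N-r]$. We first show that $\PP(\mathcal B)\to0$ as $r\to\infty$, by a counting argument in the spirit of Kesten \cite{Kes}.

Let $\varphi$ be the fifth coordinate. Call $t\in[r,N-r]$ a \emph{peak} if $\varphi<\varphi(t)$ on $[t-r,t)$ and $\varphi\le\varphi(t)$ on $(t,t+r]$. Divide $[0,N]$ into $r^2$ intervals of length $r^2$. Brownian motion attains its maximum in the interior of $[0,1]$. Hence, by (c) and \eqref{dom}, the first maximum of $\varphi$ in any one of these intervals is a peak with probability $1-o(1)$, uniformly. By Markov's inequality there are at least $r^2/2$ peaks with probability $1-o(1)$.

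Let $\omega^t$ be the result of the pivot at time $t$ that negates $\varphi$. If $t$ is a peak of $\omega$, it is $r$-free in $\omega^t$. In that case $\omega^t$ can fail to be self-avoiding only if one of its loops of length greater than $r$ straddles $t$. By \eqref{dom} and \eqref{heat}, the expected number of times $t$ with such a loop is at most
$$CN\sum_{j+k>r}\max(j,k)^{-19}\le Cr^{-13}.$$
If moreover $\omega\in\mathcal B$, all $r$-free times of $\omega^t$ in $[r,N-r]$ are at distance less than $r$ from $t$. So each walk equals $\omega^t$ for at most $2r$ such pairs $(\omega,t)$. Therefore $\PP(\mathcal B)\le o(1)+(2r+Cr^{-13})/(r^2/2)$, which tends to $0$.

Now let $\omega$ be uniform in $\W_\ell$ and let $r=\lfloor\ell^{1/15}\rfloor$. Each of the following events has probability $1-o(1)$:
\begin{itemize}
\item every interval of length $r^5$ contains an $r$-free time, by ($*$);
\item no loop is longer than $r$, since the probability of such a loop is at most $C\ell r^{-18}$;
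\item both $h$ and $g$ have range at least $\ell^{0.45}$ on $[\ell/4,3\ell/4]$, by (c).
\end{itemize}
On these events, every value of $g$ on $[\ell/4,3\ell/4]$ is within $r^5\le\ell^{1/3}$ of its value at a free time of that interval. The free times thus provide at least $\ell^{0.45}/(2\ell^{1/3}+1)\ge\ell^{0.1}$ values.
\end{proof}

Set $\lambda=\lceil\log n\rceil^2$ and $L=\lambda^{200}$. A loop $(a,b)$ is \emph{long} if $b-a\ge\max(2\lambda^{31},a^{1/6})$.

\begin{lemma}\label{regular}
For $m\le n$, a uniform walk in $\W_m$ has the following properties with probability at least $1-Cn^{-\kappa-1}$:
\begin{itemize}
\item[(i)] for every $\ell\ge\lambda^{30}$, each interval of length $\lambda\ell$ in $[0,m]$ contains a clean interval of length $\ell$;
\item[(ii)] no time is straddled by more than $\lambda^2$ loops;
\item[(iii)] every family of long loops $(a_j,b_j)$ with disjoint interiors satisfies $\prod_jb_j\le n^{\kappa+1}$.
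\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{clean} and ($*$), property (i) fails with probability at most $An^2e^{-\lambda}$.

For (ii) we use the standard moment bound for intersections of two paths. Let $\Gamma=\sum_jq_j$; by \eqref{heat}, $B:=\sum_z\Gamma(z)^2$ is finite. Let $Q$ be the number of loops straddling $t$. Then $Q^p$ counts $p$-tuples of such loops $(a_j,b_j)$. Put $z_j=Y(a_j)-Y(t)$. Order the $a_j$ by their distance from $t$, and likewise the $b_j$; this gives two permutations $\alpha,\beta$. Cut the walk at $t$ and at these $2p$ times, and sum over the lengths of the $2p$ inner pieces. With $z_{\alpha(0)}=z_{\beta(0)}=0$ we get
$$\EE Q^p\le A^2\sum_{\alpha,\beta}\ \sum_{z_1,\dots,z_p}\ \prod_{j=1}^p\Gamma(z_{\alpha(j)}-z_{\alpha(j-1)})\,\Gamma(z_{\beta(j)}-z_{\beta(j-1)})\le A^2(p!)^2B^p,$$
by Cauchy--Schwarz. Choosing $p=\lfloor\lambda/(2\sqrt B)\rfloor$ gives $\PP(Q>\lambda^2)\le A^24^{-p}$, which is smaller than any power of $n$. Now take a union bound over $t$.

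For (iii), sum $\prod_jb_j$ over all families of long loops of $\omega$ with disjoint interiors. A long loop of length $k$ has $a\le k^6$. By \eqref{dom} and \eqref{heat}, the expectation of this sum is at most
$$A\exp\Big(A\sum_{k\ge1}\sum_{a\le k^6}(a+k)\,q_k(0)\Big)\le C.$$
Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{folds}
For every $\beta>0$ the following holds for large $n$ and all $m\le n$. The fraction of walks in $\W_m$ which have at least $k=\lceil3\beta\log n/\log\log n\rceil$ folds, all in $[0,2L]$, is at most $n^{-\beta}$.
\end{lemma}

\begin{proof}
Let $\mathsf H_j$ be the set of walks in $\W_j$ with $h\ge0$ throughout. We claim that, for every $\varepsilon>0$,
\begin{equation}\label{half}
|\mathsf H_j|\,\mu^{-j}\le C_\varepsilon(1+j)^{-1/2+\varepsilon}.
\end{equation}
Let $f(j)=\mu^{-j}\sum_{\omega\in\mathsf H_j}(1+h(j)/\sqrt j)$, and fix an integer $J\ge2$. Split a walk of $\mathsf H_{Jj}$ at time $j$, and put $y=1+\lfloor h(j)/\sqrt j\rfloor$. The total contribution to $f(Jj)$ of the continuations of a given first part is at most $A\mu^{-j}$ times
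$$\Xi_j(y)=\EE\Big[\Big(1+\frac{y+h'((J-1)j)/\sqrt j}{\sqrt J}\Big)\,1_{\min h'\ge-y\sqrt j}\Big],$$
where $h'$ is the height of a uniform walk in $\W_{(J-1)j}$.

By (c), $\Xi_j(y)$ converges as $j\to\infty$ to the corresponding expectation for Brownian motion. By the reflection principle and optional stopping, this limit is at most $Cy/\sqrt J$, with $C$ independent of $J$. For large $j$ this bounds $\Xi_j(y)$, up to a factor $2$, for the finitely many integers $1\le y\le\sqrt J$. For $y>\sqrt J$ the second moment bound in (c) gives $\Xi_j(y)\le Cy/\sqrt J$ directly. Hence $f(Jj)\le CJ^{-1/2}f(j)$ for $j\ge j_0(J)$. Choosing $J$ with $C\le J^\varepsilon$ proves \eqref{half} along the sequence $J^ij_0$. The inequality $|\mathsf H_{j+j'}|\le|\mathsf H_j|c_{j'}$ extends it to all $j$.

Up to a reflection, both the first half of a bridge and the reversal of its second half belong to sets $\mathsf H_j$. Take $\varepsilon=1/4000$. The total weight $U$ of self-avoiding bridges of length at most $2L$ is then at most $CL^{2\varepsilon}\le C(\log n)^{1/5}$.

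A walk as in the statement consists of one step, then $k$ such bridges with strictly increasing spans, then a remainder. As the spans are increasing, these $k$-tuples of bridges have total weight at most $U^k/k!$. The required fraction is therefore at most
$$2dA\,(eU/k)^k\le2dA(\log n)^{-k/2}\le n^{-\beta}.\qedhere$$
\end{proof}

\subsection{The construction of the scheme}

\begin{proof}[Proof of Proposition~\ref{scheme}]
Let $\omega\in\W_m$ satisfy (i), (ii) and (iii). Its exposure will have three phases:
\begin{itemize}
\item an \emph{opening phase}, in which flips of $g$ remove all closed long loops;
\item a \emph{steering phase}, in which flips of $h$ lift the walk after time $2L$;
\item an \emph{unfolding phase}, which deals with the first $2L$ steps.
\end{itemize}
Ties are always broken by a fixed rule that depends only on the $1$-shadow.

\medskip\noindent\emph{Opening phase.} While there is a closed long loop, choose one, $(a,b)$, with $b$ minimal. By (i), the window $[b-\lambda^{31},b]$ contains a clean interval $I$ of length $\lambda^{30}$. We shall see that all earlier flips took place before this window, so $I$ is still clean. It therefore contains $\lambda^3$ interior times with distinct values of $g$, none of which is straddled by a loop contained in $I$.

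Any loop straddling one of these times must straddle an endpoint of $I$. By (ii) there are at most $2\lambda^2$ such loops $(a',b')$. We can thus choose one of the times, $t$, with $2g(t)\ne g(a')+g(b')$ for all of them. Flip $g$ at time $t$. Afterwards no closed loop straddles $t$, so the flip is safe and $(a,b)$ is no longer closed. Loops that do not straddle $t$ keep their status.

If $(\tilde a,\tilde b)$ is the next loop chosen, then $\tilde b\ge b>t$ and it does not straddle $t$. Hence $\tilde a\ge t\ge b-\lambda^{31}$, and its window starts at $\tilde b-\lambda^{31}\ge\tilde a+\lambda^{31}\ge b$. This proves the claim about earlier flips. It also shows that the loop chosen after $(\tilde a,\tilde b)$ starts no earlier than $b$.

The odd-numbered loops thus have disjoint interiors, and so do the even-numbered ones. By (iii), the product of the flip times is at most $N=n^{2\kappa+2}$. The number of sets of integers greater than $1$ with product at most $N$ is at most $N^2\prod_{k\ge2}(1+k^{-2})\le2N^2$. So each stage of this phase comes from at most $2N^2$ initial shadows.

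\medskip\noindent\emph{Steering phase.} Call a time \emph{open} if it is now straddled by no closed loop, and let $0=\tau_0<\dots<\tau_r=m$ be the open times. They depend only on $g$ and $Y$, and any flip of $h$ at an open time is safe. We call $[\tau_{j-1},\tau_j]$ the $j$-th \emph{block}, and set
$$D_j=h(\tau_j)-h(\tau_{j-1}),\qquad V_j=D_1^2+\dots+D_j^2.$$

We first show that
\begin{equation}\label{block}
\tau_{j+1}-\tau_j\le\max(\tau_j,L)^{1/5},\qquad\text{and}\qquad V_j\ge\tau_j^{0.43}\ \text{ whenever }\tau_j\ge L.
\end{equation}
Let $S=2\max(\tau_j,L)$ and $\ell=\lceil S^{0.18}\rceil$, so that $\lambda\ell\le\max(\tau_j,L)^{1/5}$. If $\tau_j+\lambda\ell>m$ the first bound is clear. Otherwise $[\tau_j,\tau_j+\lambda\ell]$ contains a clean interval of length $\ell$. Take a time in the middle half of this interval that is free within it. A loop of $\omega$ straddling that time starts before $S$ and has length at least $\ell/4\ge\max(2\lambda^{31},S^{1/6})$. It is therefore long, and not closed. So the time is open, which gives the first bound.

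For the second, $[0,\tau_j]$ contains a clean interval of length $\lfloor\tau_j/\lambda\rfloor\ge\tau_j^{0.99}$, so the range of $h$ on $[0,\tau_j]$ is at least $\tau_j^{0.44}$. Since the $D_i$ are integers, $V_j\ge\sum_{i\le j}|D_i|\ge\tau_j^{0.44}-2\tau_j^{1/5}\geq\tau_j^{0.43}$.

Given $\xi\in\{\pm1\}^n$, multiply the increments of $h$ in the $j$-th block by $\xi_j$, for each $j$. This is achieved by flips at open times, performed from left to right. We say that $\xi$ \emph{succeeds} if the new height is at least $2$ at all times in $[2L,m]$.

We claim that a uniform $\xi$ succeeds with probability at least $n^{-C}$. We may assume $m\ge2L$. Let $S_j=\sum_{i\le j}\xi_iD_i$, and let $j_0$ be the first index with $\tau_{j_0}\ge L$, so that $\tau_{j_0}\le2L$. Inductively, put $\sigma_p=\sqrt{V_{j_p}}$ and let $j_{p+1}$ be the first index with $V_{j_{p+1}}\ge4\sigma_p^2$. If there is none, the last group of blocks is incomplete and ends at $r$.

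By \eqref{block}, all blocks up to the end of the group that follows $j_p$ have length $O(\sigma_p^{0.4/0.43})=o(\sigma_p)$, uniformly in $p$. In particular $\sigma_{p+1}\le3\sigma_p$, and a complete group has variance between $3\sigma_p^2$ and $4\sigma_p^2$. By the invariance principle for sums of small independent terms, each of the following events has probability at least an absolute constant $c>0$:
\begin{itemize}
\item $S_{j_0}\ge\sigma_0$;
\item for a given $p$, we have $S_j-S_{j_p}\ge-\sigma_p/2$ throughout the group that follows $j_p$ and, if the group is complete, $S_{j_{p+1}}-S_{j_p}\ge2\sigma_p$.
\end{itemize}
These events are independent, and there are at most $\log_2n+2$ of them. If they all occur, then $S_{j_p}\ge\sigma_p$ for every $p$, and the height in the following group is at least $\sigma_p/2-o(\sigma_p)\ge2$. This proves the claim.

There are at most $(2d)^n$ walks to consider. A list of $\lceil n^{C+2}\rceil$ independent uniform sign vectors therefore has a positive probability of containing a successful vector for each of them. Fix such a list once and for all, and steer $\omega$ with the first successful vector on it.

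The open times can be read off from any stage of this phase. The flips can thus be undone given the position of $\xi$ in the list and the number of flips made so far. Hence each stage of the first two phases comes from at most $n^{C_1}$ initial shadows, for some constant $C_1$.

\medskip\noindent\emph{Unfolding phase.} Let $\Phi(\omega)$ be the walk obtained so far. It is self-avoiding by Lemma~\ref{commute}, and $\Phi$ is at most $n^{C_1}$-to-one. Since $h(1)\le1$, all folds of $\Phi(\omega)$ lie in $[0,2L]$. Apply Lemma~\ref{folds} with $\beta=C_1+\kappa+1$. After discarding a further fraction $n^{-\kappa-1}$ of the walks $\omega$, we may assume that $\Phi(\omega)$ has fewer than $k=O(\log n/\log\log n)$ folds. We now unfold it. These reflections can be undone given their times and two more bits, which leaves at most $4(2L+1)^k\le n^C$ possibilities.

The three phases form a $1$-exposure with at most $5n$ flips, and its multiplicity is polynomial. We have discarded a fraction at most $Cn^{-\kappa-1}\le n^{-\kappa}$ of $\W_m$.
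\end{proof}

\section{Canonical paths}\label{sec:paths}

We return to an arbitrary dimension $d\ge2$, and fix a scheme of multiplicity $M$. For $x\in\W_n$, write $x_{\le k}$ for its first $k$ steps and $x_{>k}$ for the remaining ones. Let $\Omega$ be the set of $x\in\W_n$ such that $x_{>k}$ and $(x_{\le k})^{\rev}$ are admissible for all $0\le k\le n$.

\subsection{Basic structure of canonical paths}

For $i\in\{1,2\}$, a walk is \emph{$i$-outgoing} if its $i$-th coordinate is minimal at its start, and \emph{$i$-incoming} if that coordinate is maximal at its end. We omit the index when the property holds for both values of $i$. Reversal exchanges the two notions. Our gluing operation rests on the following observation, in which the step $e_i$ plays the part of the separating face of \cite{Car}.
\begin{itemize}
\item[($**$)] If $\Lambda$ and $R$ are self-avoiding, $\Lambda$ is $i$-incoming and $R$ is $i$-outgoing, then $\Lambda e_iR$ is self-avoiding.
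\end{itemize}

Let $x,y\in\Omega$. The walk $E(x_{>k})$ is outgoing, and $E^*(y_{\le k}):=E((y_{\le k})^{\rev})^{\rev}$ is incoming. Our path from $x$ to $y$ will pass through the walks
$$H_k=E^*(y_{\le k})\;e_1\;E(x_{>k+1})\in\W_n,\qquad k=0,\dots,n-1.$$
To go from $H_k$ to $H_{k+1}$, we first turn one step of the right part into a second separating step. We then absorb the first separating step into the left part.

\subsection{The pivot path from $\Lambda E(u\omega')$ to $\Lambda e_1E(\omega')$}

The right part has to be exposed afresh after each step it loses. We use the second coordinate to hold the two parts apart while the first is being rearranged, and then the other way round.

\begin{lemma}\label{transfer}
Let $\omega=u\omega'$, where $u$ is a single step and $\omega,\omega'$ are admissible. Let $\Lambda$ be either empty or of the form $\Lambda'e_1$, with $\Lambda'$ self-avoiding and incoming. Then $\Lambda E(\omega)$ is joined to $\Lambda e_1E(\omega')$ by at most $20n+4$ pivots, through self-avoiding walks of the form $\Lambda\,v\,(\gamma R)$, where $v$ is a step and $\gamma\in\G$. Given $R$, there are at most $CM^2$ possibilities for $\omega'$.
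\end{lemma}

\begin{proof}
Notice that $\Lambda$ is itself self-avoiding and incoming. Let $\theta\in\G$ exchange $e_1$ and $e_2$ and fix the other axes. If $R$ is self-avoiding and outgoing, then so is $\theta R$. By ($**$) we can then \emph{switch} the separator with two pivots:
$$\Lambda e_iR\ \to\ \Lambda e_{3-i}(\theta R)\ \to\ \Lambda e_{3-i}R.$$

Write $E(\omega)=vR_0$. By the definition of an exposure, both $vR_0$ and $R_0$ are outgoing. The path has four parts.

\begin{enumerate}
\item We reach $\Lambda e_2R_0$. If $v=e_2$ there is nothing to do, and if $v=e_1$ we switch. Otherwise $v$ is orthogonal to $e_1$ and $e_2$. Choose $\gamma\in\G$ with $\gamma e_1=e_1$ and $\gamma v=e_2$, and perform
$$\Lambda vR_0\to\Lambda e_2(\gamma R_0)\to\Lambda e_2R_0.$$
The middle walk is self-avoiding because $\gamma(vR_0)$ is $1$-outgoing and $\Lambda$ is empty or equal to $\Lambda'e_1$. The last one is self-avoiding by ($**$).
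\item The walk $R_0$ is obtained from $\omega'$ by the two safe sequences induced by the exposures of $\omega$. Undo the $1$-flips in reverse order, and then perform the $1$-exposure of $\omega'$. Throughout, the right part is self-avoiding by Lemma~\ref{commute}, and it remains $2$-outgoing. So ($**$) applies. At the end the right part is outgoing again.
\item Switch the separator to $e_1$.
\item Undo the $2$-flips in reverse order, and then perform the $2$-exposure of $\omega'$. These pivots are allowed for the same reason as in part 2. We arrive at $\Lambda e_1E(\omega')$.
\end{enumerate}

At all times, each shadow of $R$ is either a stage for $\omega'$, or a stage for $\omega$ with its first step deleted. There are at most $2d+1$ choices for a deleted step. This leaves at most $(2d+2)M$ possibilities for each shadow of $\omega'$.
\end{proof}

\subsection{Completing the description of the paths}

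The path from $x$ to $y$ is the concatenation of the following portions.
\begin{itemize}
\item Perform both exposures of $x$, which is allowed by Lemma~\ref{commute}. Then go from $E(x)$ to $H_0$ by Lemma~\ref{transfer}, with $\Lambda$ empty.
\item For $k=0,\dots,n-2$, use Lemma~\ref{transfer} to go from $H_k$ to
$$H'_k=E^*(y_{\le k})\;e_1e_1\;E(x_{>k+2}).$$
The same lemma, with $\Lambda=E(x_{>k+2})^{\rev}e_1$, joins $H_{k+1}^{\rev}$ to $(H_k')^{\rev}$. Reverse every word on that path and traverse it backwards, to go from $H_k'$ to $H_{k+1}$.
\item The first construction, applied to $y^{\rev}$, joins $y^{\rev}$ to $H_{n-1}^{\rev}$. Treat it in the same way, to go from $H_{n-1}$ to $y$.
\end{itemize}
After reversal of words, a pivot becomes the action of some $\gamma\in\G$ on an \emph{initial} segment. We realise it by two pivots, namely $\gamma$ at time $0$ and $\gamma^{-1}$ at the end of the segment. The intermediate walk is congruent to the previous one, so it is self-avoiding. Finally we erase all cycles from the path. Its length is at most $Cn^2$.

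\begin{proposition}\label{congestion}
Let $\varrho_n=\max_kc_kc_{n-k}/c_n$. For every $f:\W_n\to\mathbb R$,
$$\sum_{x,y\in\Omega}\pi(x)\pi(y)(f(x)-f(y))^2\le Cn^4M^4\varrho_n\,\D(f).$$
\end{proposition}

\begin{proof}
We count the pairs $(x,y)$ whose path visits a given walk $z$.

Suppose the visit occurs between $H_k$ and $H_{k+1}$. Specify on which side of $H_k'$ it occurs, as well as the at most two symmetries involved; there are at most $C$ choices. By Lemma~\ref{transfer} and the definition of multiplicity, $z$ then leaves at most $CM^2$ possibilities for $x_{>k+2}$ and at most $CM^2$ for $y_{\le k}$. The missing portions $x_{\le k+2}$ and $y_{>k}$ can be chosen in at most $c_{k+2}c_{n-k}\le4d^2\varrho_nc_n$ ways.

If the visit occurs before $H_0$, there are at most $CM^2$ possibilities for $x$ and $c_n$ for $y$. The portion after $H_{n-1}$ is symmetric. Summing over $k$, at most $CnM^4\varrho_nc_n$ paths visit $z$.

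We now apply Cauchy--Schwarz along each path, as usual in the method of canonical paths \cite{Sin}:
$$\sum_{x,y\in\Omega}(f(x)-f(y))^2\le Cn^2\cdot nM^4\varrho_nc_n\sum_{\{z,z'\}}(f(z)-f(z'))^2.$$
Dividing by $c_n^2$ and using \eqref{dir} gives the result.
\end{proof}

\section{The final bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{all}]
Use the scheme of Lemma~\ref{unfold}, for which $\Omega=\W_n$ and $M=4e^{2\sqrt n}$. The Hammersley--Welsh theorem gives $\varrho_n\le e^{C\sqrt n}$. Proposition~\ref{congestion} then reads $\Var_\pi f\le e^{C\sqrt n}\D(f)$, which is the bound on the spectral gap.

Since $P(z,z)\ge1/|\G|$, all eigenvalues are at least $-1+2/|\G|$. The mixing time is at most the inverse of the absolute spectral gap times $\log(4c_n)$, up to rounding \cite{LP}, and $\log c_n\le Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{all} we may assume that $n$ is large. Set $\eta=n^{-2\kappa-1}$, and use the scheme of Proposition~\ref{scheme} with $4\kappa+4$ in place of $\kappa$. By \eqref{dom} and a union bound over prefixes, suffixes and the two shadows,
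$$\pi(\Omega^c)\le Cn^{-4\kappa-3}\le\eta^2.$$
Moreover $\varrho_n\le A^2$.

Let $F\ge0$ satisfy $\pi(F^2)=1$. Write its variance as a sum over pairs. Use Proposition~\ref{congestion} for pairs in $\Omega^2$, and $(F(x)-F(y))^2\le F(x)^2+F(y)^2$ for the others. This gives a constant $C_2$ such that
\begin{equation}\label{weak}
\Var_\pi F\le n^{C_2}\D(F)+\pi(F^21_{\Omega^c})+\eta^2.
\end{equation}

We shall apply this to the square root of the density of the chain, whose Dirichlet form is controlled by the decay of entropy (compare \cite{Mic}). For a probability density $f$, let $\Ent f=\pi(f\log f)$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives
$$\Ent f-\Ent Pf\ge\sum_{z,z'}\pi(z)P(z,z')\Big(\sqrt{f(z')}-\sqrt{Pf(z)}\Big)^2.$$
Now bound $(\sqrt{f(z')}-\sqrt{f(z)})^2$ by twice the sum of the squared distances of $\sqrt{f(z')}$ and $\sqrt{f(z)}$ from $\sqrt{Pf(z)}$. Since $P(z,z)\ge1/|\G|$, we obtain
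\begin{equation}\label{ent}
\D(\sqrt f)\le2|\G|\,(\Ent f-\Ent Pf).
\end{equation}

Fix an integer $T$ and put $f_t=P^t(x,\cdot)/\pi$, so that $f_{t+1}=Pf_t$ and $\Ent f_0=\log c_n$. By \eqref{ent}, the average of $\D(\sqrt{f_t})$ over $0\le t<T$ is at most $Cn/T$. By stationarity and Markov's inequality, for all $x$ outside a set of measure $\eta$, the average of $P^t(x,\Omega^c)$ over $0\le t<T$ is at most $\eta$. For such an $x$ there is a time $t<T$ with both
$$\D(\sqrt{f_t})\le3Cn/T\qquad\text{and}\qquad P^t(x,\Omega^c)\le3\eta.$$
Choose $T=\lceil n^{C_2+2\kappa+3}\rceil$. Then \eqref{weak} shows that $F=\sqrt{f_t}$ has variance at most $5\eta$. If $X,X'$ are independent with law $\pi$, Cauchy--Schwarz gives
$$\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\tfrac12\,\EE\,|F(X)^2-F(X')^2|\le\sqrt{2\Var_\pi F}\le\sqrt{10\eta}\le n^{-\kappa}.$$
The distance to $\pi$ does not increase with time, so the same bound holds at all times from $T$ on.
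\end{proof}

\begin{thebibliography}{99}
\bibitem{Car} A.~Caraceni, A polynomial upper bound for the mixing time of edge rotations on planar maps, arXiv:2001.04166 (2020).
\bibitem{CS} A.~Caraceni and A.~Stauffer, Polynomial mixing time of edge flips on quadrangulations, \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem{Cli} N.~Clisby, Efficient implementation of the pivot algorithm for self-avoiding walks, \emph{J. Stat. Phys.} 140 (2010).
\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math. Oxford} 13 (1962).
\bibitem{HS} T.~Hara and G.~Slade, Self-avoiding walk in five or more dimensions. I. The critical behaviour, \emph{Comm. Math. Phys.} 147 (1992).
\bibitem{Ken} T.~Kennedy, A faster implementation of the pivot algorithm for self-avoiding walks, \emph{J. Stat. Phys.} 106 (2002).
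\bibitem{Kes} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963).
\bibitem{Lal} M.~Lal, `Monte Carlo' computer simulation of chain molecules. I, \emph{Molecular Physics} 17 (1969).
\bibitem{LP} D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, second edition, with contributions by E.~L.~Wilmer, AMS, 2017.
\bibitem{MSl} N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.
\bibitem{MSo} N.~Madras and A.~D.~Sokal, The pivot algorithm: a highly efficient Monte Carlo method for the self-avoiding walk, \emph{J. Stat. Phys.} 50 (1988).
\bibitem{Mic} L.~Miclo, Remarques sur l'hypercontractivit\'e et l'\'evolution de l'entropie pour des cha\^ines de Markov finies, \emph{S\'eminaire de Probabilit\'es} XXXI (1997).
\bibitem{RS} D.~Randall and A.~Sinclair, Self-testing algorithms for self-avoiding walks, \emph{J. Math. Phys.} 41 (2000).
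\bibitem{Sin} A.~Sinclair, Improved bounds for mixing rates of Markov chains and multicommodity flow, \emph{Combin. Probab. Comput.} 1 (1992).
\bibitem{Sok} A.~D.~Sokal, Monte Carlo methods for the self-avoiding walk, arXiv:hep-lat/9405016 (1994).
\end{thebibliography}

\end{document}
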